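\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cc}{\mathtt c}
\newcommand{\Ld}{\mathcal L^d}
\newcommand{\Pc}{\mathcal P_c(\R^d)}
\newcommand{\Id}{\mathbb I}
\newcommand{\epi}{\mathrm{epi}\,}
\newcommand{\conv}{\mathrm{conv}\,}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\supp}{\mathrm{supp}\,}
\newcommand{\eps}{\varepsilon}

\title[The converse of Sudakov's theorem]{The converse of Sudakov's theorem for optimal transportation problems with convex cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

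\begin{document}

\begin{abstract}
If $\cc:\R^d\to\R$ is convex and $\mu\ll\Ld$, the Monge problem with cost $\cc(y-x)$ and source $\mu$ has a solution for every target. We prove the converse of this theorem, by determining the sources for which the problem is solvable in every system of coordinates.

For a non affine cost which is either convex, or locally semiconvex and superlinear, the answer is the following:
\begin{itemize}
\item if $\cc$ is not convex, there is no such source;
\item if $\epi\cc$ has a face of dimension between $1$ and $d-1$ (for instance if $\cc$ is a norm and $d\ge2$), these sources are exactly the absolutely continuous measures;
\item in the remaining case they are exactly the measures vanishing on Lipschitz hypersurfaces.
\end{itemize}

The main step is a converse of Fubini's theorem: every singular measure is carried, up to an arbitrarily small error, by a set which meets each leaf of a $C^1$ foliation by hypersurfaces at most once. The class $C^1$ is optimal: if a modulus of continuity is prescribed for the differentials of the changes of coordinates, the converse is false.
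\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\cc:\R^d\to\R$ be continuous, and let $\mu,\nu$ belong to the set $\Pc$ of probabilities with compact support. We study the transportation problem
\begin{equation}\label{E_transp}
\min\bigg\{\int\cc(y-x)\,\pi(dxdy),\quad \pi\in\Pi(\mu,\nu)\bigg\},
\end{equation}
where $\Pi(\mu,\nu)$ denotes the transference plans from $\mu$ to $\nu$. We call $\mu$ a \emph{Monge source} for $\cc$ if for every $\nu\in\Pc$ some minimizer has the form $(\Id,\mathtt T)_\sharp\mu$, with $\mathtt T$ a Borel map.

Sudakov \cite{Sud} stated that absolutely continuous measures are Monge sources for every norm. His argument had a gap. The statement was then proved for increasingly general norms in \cite{EG,CFM,TW,AP,AKP}, and for all of them in \cite{CDP,BD}. Bardelloni and Bianchini \cite{BB} extended it to every convex cost.

The aim of this paper is to show that the two assumptions of this theorem, convexity of $\cc$ and absolute continuity of $\mu$, are necessary.

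For the quadratic cost the exact condition on the source is known: by \cite{GM,Gig}, it is a matter of not charging a certain class of hypersurfaces. For the distance cost, Ambrosio and Pratelli \cite{AP} gave examples, built on graphs of large Hausdorff dimension, which show that no dimensional condition can replace $\mu\ll\Ld$ (see also \cite[Section 4]{Amb}). These are particular measures, and they do not exclude that some other class, larger than $L^1$, may work. We will see that no such class exists, provided that it does not depend on the coordinates.

Three definitions are needed for the statement. We say that $\mu$ is an \emph{intrinsic Monge source} if $\Phi_\sharp\mu$ is a Monge source for every bi-Lipschitz homeomorphism $\Phi$ of $\R^d$. A \emph{Lipschitz hypersurface} is the image of a hyperplane under such a homeomorphism. If $\cc$ is convex, a \emph{face of $\cc$} is the projection on $\R^d$ of a nonempty proper extremal face of $\epi\cc$.

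\begin{theorem}\label{T_main}
Let $\cc:\R^d\to\R$ be non affine, and either convex, or locally semiconvex with superlinear growth. Let $\mu\in\Pc$.
\begin{enumerate}
\item\label{P_nonconvex} If $\cc$ is not convex, then $\mu$ is not a Monge source.
\item\label{P_inter} If $\cc$ is convex and has a face of dimension $h\in\{1,\dots,d-1\}$, the following are equivalent:
\begin{enumerate}
\item $\mu\ll\Ld$;
\item $\mu$ is an intrinsic Monge source;
\item $\Phi_\sharp\mu$ is a Monge source for every $C^1$ diffeomorphism $\Phi$ of $\R^d$.
\end{enumerate}
\item\label{P_nointer} If $\cc$ is convex and all its faces have dimension $0$ or $d$, then $\mu$ is an intrinsic Monge source if and only if it vanishes on all Lipschitz hypersurfaces.
\end{enumerate}
\end{theorem}

Some special cases illustrate the statement. For $d\ge2$ every norm falls under Point \eqref{P_inter}, because the ray through an extreme point of the unit ball is a face. So does $\|\cdot\|^p$, $p>1$, when the norm is not strictly convex. Point \eqref{P_nointer} contains the strictly convex costs, where sufficiency is essentially classical \cite{GM}, and also costs such as $\dist(\cdot,B(0,1))^2$. Thus absolute continuity is required precisely when the Sudakov decomposition of \cite{BB} can have elements of intermediate dimension. Point \eqref{P_nonconvex} applies to all superlinear costs of class $C^2$.

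The necessity of absolute continuity comes from a property of singular measures in which transportation plays no role.

\begin{theorem}\label{T_fubini}
Let $d\ge2$ and let $\mu$ be a probability on an open set $\Omega\subset\R^d$.
\begin{enumerate}
\item\label{P_fub1} The measure $\mu$ is singular if and only if for every $\eps>0$ there are a compact set $K$ with $\mu(K)\ge1-\eps$ and a $C^1$ diffeomorphism $\Phi$ of $\R^d$, equal to $\Id$ outside a compact subset of $\Omega$, whose last component $\Phi_d$ is injective on $K$.
\item\label{P_fub2} If $\mu$ is not absolutely continuous, then for every $\eps>0$ there are a unit vector $e$ and $g\in C^1_c(\Omega)$, with $\|g\|_{C^1}\le\eps$, such that $x\mapsto x\cdot e+g(x)$ is injective on a compact set of positive measure.
\end{enumerate}
\end{theorem}

In Point \eqref{P_fub1}, the conditional probabilities of $\mu\llcorner_K$ on the hypersurfaces $\{\Phi_d=t\}$ are Dirac masses. Hence \emph{a measure is absolutely continuous if and only if its disintegration on every $C^1$ foliation by hypersurfaces has no atoms}. For the Lebesgue measure atomic disintegrations require less regular partitions, as in Katok's example \cite{Mil} or in the counterexample to Sudakov's argument in \cite{AKP}.

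For distance costs we obtain two further statements.

\begin{corollary}\label{C_dist}
Let $d\ge2$.
\begin{enumerate}
\item If $\cc$ is a strictly convex norm and $\mu\in\Pc$ is not absolutely continuous, there are diffeomorphisms $\Phi$, arbitrarily $C^1$-close to $\Id$, such that $\Phi_\sharp\mu$ is not a Monge source.
\item A probability $\mu$ on a smooth, closed, connected Riemannian $d$-manifold is absolutely continuous if and only if $\Phi_\sharp\mu$ is a Monge source for the distance for every $C^1$ diffeomorphism $\Phi$.
\end{enumerate}
\end{corollary}

The changes of coordinates cannot be removed from these results, nor can they be taken more regular.

\begin{theorem}\label{T_sharp}
Let $\omega$ be a modulus of continuity. There is a singular $\mu\in\Pc$ such that $\Phi_\sharp\mu$ is a Monge source for the Euclidean norm whenever $\Phi$ is a $C^1$ diffeomorphism of $\R^d$ satisfying, on each bounded set, $|D\Phi(x)-D\Phi(x')|\le C\omega(|x-x'|)$ for some $C$.
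\end{theorem}

With a logarithmic $\omega$, a single measure works for all $C^{1,\alpha}$ diffeomorphisms, $\alpha>0$.

\begin{remark}
The implications from (a) to (b) and (c) in Theorem \ref{T_main} are the result of \cite{BB}, and we do not reprove them. We do not treat costs with infinite values, or non convex costs which fail to be semiconvex and superlinear. Nor do we describe all Monge sources in one fixed system of coordinates: by Theorem \ref{T_sharp} this is in general a larger class.
\end{remark}

\subsection{Description of the approach}

By the theorem of De Philippis and Rindler \cite{DPR}, a singular measure has a \emph{normal field} $\xi$, orthogonal to the decomposability bundle of Alberti and Marchese \cite{AM}. A bounded multiple of $\xi$ coincides, outside a set of small measure, with the gradient of a uniformly small function of comparable Lipschitz constant. This fact goes back to the width functions of \cite{ACP,AM}, and in the form needed here it is due to De Masi and Marchese \cite{DMM}. The use of such functions to reduce the measure of an image is familiar from Bate's perturbation theorem \cite{Bate}. Our problem is different in two respects: the perturbed function must remain a submersion, so that it cannot contract at first order, and it must become injective.

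Suppose that $\nabla F=\xi$ on a compact set $K$. We replace $F$ with $F+\frac\eps\lambda\sin(\lambda F+\beta)$, which makes $F_\sharp\mu$ slightly more concentrated, as in a Riesz product. The gradient has changed by a multiple of $\xi$. We can therefore restore its previous value on most of $K$, with a negligible effect on the values of the function. The next oscillation is placed in the neighborhood of $K$ where the gradient has been restored. In this way the gain in concentration accumulates, while the error in the gradient does not. After finitely many steps the image is as small as we like. The images of small pieces of $K$ can then be made disjoint by adding constants, and an iteration gives injectivity.

To deduce Theorem \ref{T_main}, we map the level sets of $F$ to hyperplanes parallel to a face of $\cc$, and take as target the convolution of the source with a segment of that face. An optimal map would have to preserve the hyperplanes, and thus send a Dirac mass to a measure without atoms.

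\subsection{Structure of the paper}

Section \ref{S_notation} fixes the notation and collects three lemmas on transference plans. Normal fields are constructed in Section \ref{S_normal}, and Theorem \ref{T_fubini} is proved in Section \ref{S_foliation}. Sections \ref{S_convex} and \ref{S_nonconvex} deal with convex and non convex costs respectively. Theorem \ref{T_main} and its corollary are deduced in Section \ref{S_proof}, and Section \ref{S_singular} contains the proof of Theorem \ref{T_sharp}. The results which we use without proof, apart from textbook material, are stated in Appendix \ref{A_results}.

\section{General notations and definitions}\label{S_notation}

\subsection{Functions and measures}

We set $\|g\|_{C^1}:=\|g\|_\infty+\|\nabla g\|_\infty$, with the Euclidean norm on vectors. The words \emph{singular} and \emph{absolutely continuous} refer to $\Ld$. A function is \emph{locally semiconvex} if on each ball it becomes convex after adding $\lambda|\cdot|^2$ for some $\lambda\geq0$. A \emph{modulus of continuity} is a nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ with $\omega(0^+)=0$.

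\subsection{Transference plans}

A \emph{carriage} of a plan $\pi$ is a $\sigma$-compact set $\Gamma$ with $\pi(\Gamma)=1$, and $\Gamma(x):=\{y:(x,y)\in\Gamma\}$. If $\Gamma(x)$ is a singleton for $\mu$-a.e.\ $x$, then $\pi$ is induced by a Borel map. Throughout this section $\mu,\nu\in\Pc$ and $\cc$ is continuous.

\begin{lemma}\label{L_unique}
Let $\pi\in\Pi(\mu,\nu)$ and $\phi\in C(\R^d)$. Assume that for $\pi$-a.e.\ $(x,y)$ the point $x$ is the only minimizer of $\cc(y-\cdot)-\phi$ on $\supp\mu$. Then $\pi$ is the only optimal plan.
\end{lemma}

\begin{proof}
Let $\psi(y)$ be the minimum value. Then $\phi(x)+\psi(y)\le\cc(y-x)$ for $x\in\supp\mu$, with equality $\pi$-a.e. Hence $\pi$ is optimal, and equality holds a.e.\ for every optimal plan. For $\nu$-a.e.\ $y$ there is only one point $\mathtt S(y)$ giving equality, so every optimal plan equals $(\mathtt S,\Id)_\sharp\nu$.
\end{proof}

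The next lemma is the usual selection by a secondary cost \cite{AP,CDP,JS}.

\begin{lemma}\label{L_second}
There is an optimal plan with a carriage $\Gamma$ such that for all $(x_1,y_1),(x_2,y_2)\in\Gamma$
\begin{equation}\label{E_mon1}
\cc(y_1-x_1)+\cc(y_2-x_2)\le\cc(y_2-x_1)+\cc(y_1-x_2),
\end{equation}
and, whenever equality holds in \eqref{E_mon1},
\begin{equation}\label{E_mon2}
(x_1-x_2)\cdot(y_1-y_2)\ge0.
\end{equation}
\end{lemma}

\begin{proof}
By Kantorovich duality there are continuous $\phi,\psi$ with $\phi(x)+\psi(y)\le\cc(y-x)$ on $\supp\mu\times\supp\nu$, such that the optimal plans are those concentrated on the compact set $\Sigma$ where equality holds. Minimize the cost equal to $|y-x|^2$ on $\Sigma$ and to $+\infty$ elsewhere. By Theorem \ref{T_cmon}, a minimizer has a carriage $\Gamma\subset\Sigma$ which is cyclically monotone for this cost. The inclusion $\Gamma\subset\Sigma$ gives \eqref{E_mon1}. In case of equality also $(x_1,y_2),(x_2,y_1)\in\Sigma$, and cyclical monotonicity gives \eqref{E_mon2}.
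\end{proof}

\subsection{Faces of a convex cost}

Let $\cc$ be convex. Since $\cc$ is finite, the proper faces of $\epi\cc$ are closed subsets of its graph. Thus $\cc$ is affine on each of its faces $O$. We write $\hat O$ for the graph of $\cc$ over $O$.

\begin{lemma}\label{L_face}
If $O$ is a face of $\cc$ and some plan in $\Pi(\mu,\nu)$ is concentrated on $\{y-x\in O\}$, then every optimal plan is concentrated on this set.
\end{lemma}

\begin{proof}
The mean $\bar z$ of $y-x$ is the same for all plans, and it belongs to $O$. The given plan has cost $\cc(\bar z)$, which is the minimum by Jensen's inequality. Hence for an optimal plan the law $\sigma$ of $(y-x,\cc(y-x))$ is supported in $\epi\cc$ and has barycenter in $\hat O$. By extremality, the barycenter of the normalized restriction of $\sigma$ to any ball of positive measure lies in $\hat O$ too. Since $\hat O$ is closed, $\supp\sigma\subset\hat O$.
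\end{proof}

\section{Normal fields of a singular measure}\label{S_normal}

In this section $\mu$ is a singular probability on $\R^d$. The results are known \cite{Alb,AM,DMM}. We include short proofs, which only use Theorem \ref{T_DPR}, because we need to control the supports and the uniform norms at the same time.

Let $\mathcal N\subset L^1(\mu;\R^d)$ be the space of the Radon--Nikodym derivatives $dT/d\mu$, where $T$ is a finite vector measure whose divergence is a finite measure.

\begin{proposition}\label{P_normal}
There is a Borel field of unit vectors $\xi$ such that, for every $\tau\in\mathcal N$, $\xi\cdot\tau=0$ $\mu$-a.e.
\end{proposition}

\begin{proof}
Let $\{\tau_j\}_j$ be a dense sequence in $\mathcal N$. If $d$ of these fields were linearly independent on a set $E$, Theorem \ref{T_DPR} would give $\mu\llcorner_E\ll\Ld$, and so $\mu(E)=0$. Hence the span of $\{\tau_j(x)\}_j$ is a proper subspace for $\mu$-a.e.\ $x$. Choose $\xi(x)$ orthogonal to it in a Borel way. The conclusion follows by density.
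\end{proof}

We fix such a field $\xi$. In the next two lemmas $K$ is a compact subset of an open set $U$, $f:K\to\R^d$ is continuous, $m:=\max_K|f|$, $\eta\in(0,1)$ and $\theta>0$.

\begin{lemma}\label{L_alberti}
There are a compact set $K'\subset K$ and $g\in C^1_c(U)$ such that
\[
\mu(K\setminus K')\le\eta\mu(K),\qquad \nabla g=f\ \text{on }K',\qquad \|g\|_\infty\le\theta,\qquad \|\nabla g\|_\infty\le\frac{12d}{\eta}\,m.
\]
\end{lemma}

\begin{proof}
Assume $m>0$, and fix an open set $U'$ with $K\subset U'\Subset U$. We first solve the problem approximately. Take $\tilde f\in C^\infty_c(U';\R^d)$ with $|\tilde f|\le m$, uniformly close to $f$ on $K$. Take also a smooth $1$-periodic function $s$ with $s'=1$ on $[0,1-\eta/d]$ and $|s'|\le2d/\eta$, and put
\[
g(x):=r\sum_{j=1}^d\tilde f_j(x)\,s(x_j/r+t).
\]
For small $r$, the norm $\|g\|_\infty$ is as small as we wish and $\|\nabla g\|_\infty\le3dm/\eta$. Moreover $\nabla g=\tilde f+O(r)$ on the closed set where all the numbers $x_j/r+t$ belong to $[0,1-\eta/d]+\mathbb Z$. Averaging in $t\in[0,1]$, we find $t$ such that the part of $K$ outside this set has measure at most $\eta\mu(K)$.

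Now apply this construction repeatedly to the remaining error, on the remaining compact set. At the $n$-th step use $2^{-n}\eta$ in place of $\eta$, and require the new function to be bounded by $2^{-n}\theta$ and the new error by $4^{-n}m$. The gradient of the $n$-th function is at most $12d\,2^{-n}m/\eta$. The series converges in $C^1$, and its sum satisfies the statement on the intersection of the compact sets.
\end{proof}

For multiples of $\xi$ the loss $1/\eta$ disappears.

\begin{lemma}\label{L_normal_grad}
If $f(x)$ is parallel to $\xi(x)$ for all $x\in K$, there are a compact set $K'\subset K$ and $g\in C^1_c(U)$ such that
\[
\mu(K\setminus K')\le\eta,\qquad \nabla g=f\ \text{on }K',\qquad \|g\|_\infty\le\theta,\qquad \|\nabla g\|_\infty\le2m.
\]
\end{lemma}

\begin{proof}
We can assume $m=1$, and we extend $f$ by $0$. We claim that, for every $\delta>0$, $f$ is in the closure in $L^1(\mu;\R^d)$ of the convex set
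\[
\big\{\nabla g:\ g\in C_c^\infty(\R^d),\ \|g\|_\infty\le\delta,\ \|\nabla g\|_\infty\le1\big\}.
\]
Otherwise there is $\tau\in L^\infty(\mu;\R^d)$ such that $\int\tau\cdot f\,d\mu>1$ and
\[
\int\tau\cdot\nabla g\,d\mu\le\max\big\{\|g\|_\infty/\delta,\|\nabla g\|_\infty\big\}\qquad\text{for all }g\in C_c^\infty(\R^d).
\]
By the theorems of Hahn--Banach and Riesz, the left hand side equals $\int g\,d\sigma+\int\nabla g\cdot dR$, where $\sigma,R$ are finite measures and $|R|(\R^d)\le1$. Then $\mathrm{div}(\tau\mu-R)=-\sigma$, so that $\tau-dR/d\mu\in\mathcal N$. Since $f$ is parallel to $\xi$,
\[
\int\tau\cdot f\,d\mu=\int\frac{dR}{d\mu}\cdot f\,d\mu\le1,
\]
a contradiction.

Fix $\chi\in C_c^\infty(U;[0,1])$ equal to $1$ near $K$. Apply the claim with $\delta$ small, multiply by $\chi$ and use Chebyshev's inequality. We obtain $g_0\in C_c^\infty(U)$ with $\|g_0\|_\infty\le\theta/2$ and $\|\nabla g_0\|_\infty\le3/2$, and a compact set $K_0\subset K$ with $\mu(K\setminus K_0)\le\eta/2$ on which $|f-\nabla g_0|\le\eta/(48d)$. It remains to add to $g_0$ the function given by Lemma \ref{L_alberti} for $f-\nabla g_0$ on $K_0$, with parameters $\eta/2$ and $\theta/2$.
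\end{proof}

\section{Construction of the atomic foliation}\label{S_foliation}

We keep $\mu$ and $\xi$ as in Section \ref{S_normal}.

\begin{definition}
A pair $(F,K)$ is \emph{adapted} if $F\in C^1(\R^d)$, $K$ is compact and $\nabla F=\xi$ on $K$.
\end{definition}

In the next three statements $(F,K)$ is adapted, $U\supset K$ is open and $\eps\in(0,1)$.

\subsection{Compression of the image}

The key point of the following lemma is that the bound on the gradient does not depend on $\eta$.

\begin{lemma}\label{L_compress}
For every $\eta>0$ there are $g\in C^1_c(U)$ and $K'\subset K$ such that $(F+g,K')$ is adapted and
\[
\|\nabla g\|_\infty\le6\eps,\qquad \|g\|_\infty\le\eta,\qquad \mu(K\setminus K')\le\eta,\qquad \mathcal L^1\big((F+g)(K')\big)\le\eta.
\]
\end{lemma}

\begin{proof}
By strict concavity of the square root,
\[
\kappa:=\frac1{2\pi}\int_0^{2\pi}\sqrt{1+\eps\cos\beta}\,d\beta<1.
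\]
Set $(F_0,K_0):=(F,K)$ and $\varphi_0(t):=1+t^2$. Choose $M$ larger than both $\int_K\varphi_0(F)\,d\mu$ and $\int_\R1/\varphi_0$, and then $N\geq1$ with $\kappa^NM\le\eta/2$. We construct, for $n\le N$, adapted pairs $(F_n,K_n)$ with $K_n$ decreasing, and continuous functions $\varphi_n>0$, such that $F_n-F\in C^1_c(U)$ and
\begin{gather}
\|\nabla(F_n-F)\|_\infty\le6\eps,\qquad \|F_n-F\|_\infty\le\frac{n\eta}N,\qquad \mu(K\setminus K_n)\le\frac{n\eta}{2N},\label{E_ind1}\\
\int_{K_n}\varphi_n(F_n)\,d\mu<\kappa^nM,\qquad \int_\R\frac{dt}{\varphi_n(t)}<\kappa^nM.\label{E_ind2}
\end{gather}
Assume that this has been done for some $n<N$.

\emph{Step 1: oscillation.} On $K_n$ we have $\nabla F_n=\nabla F=\xi$. Hence there is an open set $W$, with $K_n\subset W\subset U$, on which
\begin{equation}\label{E_W}
|\nabla(F_n-F)|\le\eps,\qquad |\nabla F_n|\le2.
\end{equation}
Fix $\chi\in C_c^\infty(W;[0,1])$ equal to $1$ near $K_n$. For $\lambda>0$ and $\beta\in[0,2\pi]$ define
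\[
\vartheta(t):=t+\frac\eps\lambda\sin(\lambda t+\beta),\qquad G:=F_n+\chi\,\frac\eps\lambda\sin(\lambda F_n+\beta).
\]
The map $\vartheta$ is an increasing diffeomorphism of $\R$, and $G=\vartheta\circ F_n$ near $K_n$. Define $\varphi_{n+1}$ by
\[
\varphi_{n+1}(\vartheta(t)):=\varphi_n(t)\sqrt{\vartheta'(t)}.
\]
By a change of variable and the Riemann--Lebesgue lemma for periodic functions,
\[
\int_\R\frac{ds}{\varphi_{n+1}(s)}=\int_\R\frac{\sqrt{1+\eps\cos(\lambda t+\beta)}}{\varphi_n(t)}\,dt\ \longrightarrow\ \kappa\int_\R\frac{dt}{\varphi_n(t)}
\]
as $\lambda\to\infty$, uniformly in $\beta$. We fix $\lambda$ so large that, for every $\beta$, the second inequality of \eqref{E_ind2} holds for $n+1$ and
\[
\|G-F_n\|_\infty\le\frac\eta{2N},\qquad \|\nabla(G-F_n)\|_\infty\le3\eps.
\]
For each $t$ the mean of $\sqrt{\vartheta'(t)}$ with respect to $\beta$ is $\kappa$. We can thus choose $\beta$ such that
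\begin{equation}\label{E_beta}
\int_{K_n}\varphi_{n+1}(G)\,d\mu\le\kappa\int_{K_n}\varphi_n(F_n)\,d\mu<\kappa^{n+1}M.
\end{equation}

\emph{Step 2: correction of the gradient.} On $K_n$ we have $\nabla G=\xi-f$, where $f:=-\eps\cos(\lambda F_n+\beta)\,\xi$. Lemma \ref{L_normal_grad} gives $g_n\in C_c^1(W)$ and a compact set $K_{n+1}\subset K_n$ with
\[
\nabla g_n=f\ \text{on }K_{n+1},\qquad \|\nabla g_n\|_\infty\le2\eps,\qquad \mu(K_n\setminus K_{n+1})\le\frac\eta{2N}.
\]
We can require $\|g_n\|_\infty$ to be at most $\eta/(2N)$, and so small that the first term of \eqref{E_beta} remains below $\kappa^{n+1}M$ when $G$ is replaced by $F_{n+1}:=G+g_n$.

The pair $(F_{n+1},K_{n+1})$ is adapted and satisfies \eqref{E_ind2}. On $W$, by \eqref{E_W},
\[
|\nabla(F_{n+1}-F)|\le\eps+3\eps+2\eps,
\]
while outside $W$ we have $\nabla F_{n+1}=\nabla F_n$. Hence \eqref{E_ind1} holds as well.

\emph{Step 3: conclusion.} Put $g:=F_N-F$ and $K':=\{x\in K_N:\varphi_N(F_N(x))\le1\}$. By \eqref{E_ind2}, both $\mu(K_N\setminus K')$ and $\mathcal L^1(\{\varphi_N\le1\})$ are at most $\kappa^NM\le\eta/2$.
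\end{proof}

\subsection{Separation of the images}

\begin{lemma}\label{L_separate}
For every $\delta>0$ there are $g\in C^1_c(U)$ and $K'\subset K$ such that $(F+g,K')$ is adapted, $\|g\|_{C^1}\le\eps$, $\mu(K\setminus K')\le\eps$, and
\[
x,x'\in K',\ |x-x'|\ge\delta\quad\Longrightarrow\quad (F+g)(x)\ne(F+g)(x').
\]
\end{lemma}

\begin{proof}
Choose disjoint compact sets $E_1,\dots,E_m\subset K$ of diameter less than $\delta$, whose union $E$ satisfies $\mu(K\setminus E)\le\eps/2$. Take functions $\chi_j\in C_c^\infty(U)$ with disjoint supports, with $\chi_j=1$ near $E_j$. Fix $\tau>0$ such that $\|\sum_jt_j\chi_j\|_{C^1}\le\eps/2$ for all $t\in[0,\tau]^m$.

Let $\eta>0$. Lemma \ref{L_compress} gives an adapted pair $(G,E')$, with $E'\subset E$ and $G-F\in C_c^1(U)$, such that
\[
\|G-F\|_{C^1}\le\eps/2,\qquad \mu(E\setminus E')\le\eta,\qquad \mathcal L^1(G(E'))\le\eta.
\]
Call $x\in E'\cap E_i$ \emph{bad for $t$} if $G(x)+t_i\in G(E')+t_j$ for some $j\ne i$. If $t$ is uniformly distributed in $[0,\tau]^m$, a given point is bad with probability at most $m\eta/\tau$. By Fubini's theorem there is $t$ whose bad set has measure at most $m\eta/\tau$.

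Set $F+g:=G+\sum_jt_j\chi_j$. Its gradient on $E'$ is still $\xi$, and it takes different values at two good points belonging to different sets $E_i$. If $\eta$ is small, a sufficiently large compact set $K'$ of good points satisfies the statement.
\end{proof}

\begin{proposition}\label{P_inject}
There are $g\in C^1_c(U)$ and a compact set $K'\subset K$ such that $\|g\|_{C^1}\le\eps$, $\mu(K\setminus K')\le\eps$ and $F+g$ is injective on $K'$.
\end{proposition}

\begin{proof}
Fix an open set $U'$ with $K\subset U'\Subset U$. Starting from $(F,K)$, apply Lemma \ref{L_separate} repeatedly in $U'$, with $\delta=1/n$ and $\eps=\eps_n$ at the $n$-th step. Call $(F_n,K_n)$ the resulting pairs. By compactness there is $s_n>0$ such that $|F_n(x)-F_n(x')|\ge s_n$ whenever $x,x'\in K_n$ and $|x-x'|\ge1/n$. We choose
\[
\eps_n:=2^{-n}\min\{\eps,s_1/4,\dots,s_{n-1}/4\}.
\]
Then $F_n-F$ converges in $C^1$ to a function $g$, and $\|F+g-F_n\|_\infty\le s_n/4$ for all $n$. Hence $F+g$ is injective on $K':=\bigcap_nK_n$.
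\end{proof}

\subsection{Proof of Theorem \ref{T_fubini}}

We can assume $\eps<1$.

\emph{Point \eqref{P_fub2}.} Replacing $\mu$ with its normalized singular part, we may suppose that $\mu$ is singular. By Lusin's theorem, for every $\delta>0$ there are a unit vector $e$ and a compact set $K\subset\Omega$ of positive measure on which $\xi$ is continuous and $|\xi-e|\le\delta$. Lemma \ref{L_alberti}, with $f=\xi-e$ and $\eta=1/2$, gives an adapted pair $(x\cdot e+g_0,K')$ with $\mu(K')>0$ and $\|g_0\|_{C^1}\le(24d+1)\delta$. Take $\delta$ small, and apply Proposition \ref{P_inject} with a parameter smaller than $\eps/2$ and $\mu(K')$.

\emph{Point \eqref{P_fub1}.} If $\Phi_d$ is injective on $K$, then $\Phi(K)$ meets every horizontal hyperplane at most once. Since $d\ge2$, $\Phi(K)$ is $\Ld$-negligible, and so is $K$. Hence the condition implies that $\mu$ is singular.

Conversely, let $\mu$ be singular and set $\delta:=\eps/(200d)$. By the theorems of Lusin and Besicovitch--Vitali there are finitely many disjoint closed balls $B_i\subset\Omega$, unit vectors $v_i$ and a compact set $K\subset\bigcup_iB_i$ such that $\mu(K)\ge1-\eps/2$, $\xi$ is continuous on $K$ and $|\xi-v_i|\le\delta$ on $K\cap B_i$.

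Since $SO(d)$ is connected and transitive on the sphere, there is a smooth diffeomorphism $\Psi$ which, near each $B_i$, is a rotation about the center of $B_i$ taking $v_i$ to $e_d$. It is obtained by undoing these rotations along concentric spheres in slightly larger disjoint balls, so that $\Psi=\Id$ outside a compact subset of $\Omega$. Let $U\subset\Omega$ be a neighborhood of $K$ on which $\Psi$ is a local isometry.

On $K$ we have $|\xi-\nabla\Psi_d|\le\delta$. Apply Lemma \ref{L_alberti} to $\xi-\nabla\Psi_d$ with $\eta=\eps/4$, and then Proposition \ref{P_inject} with parameter $\eps/4$. We get $g\in C_c^1(U)$, with $\|\nabla g\|_\infty\le1/2$, such that $\Psi_d+g$ is injective on a compact set of measure at least $1-\eps$. Finally
\[
\Phi:=\Psi+ge_d=\big(\Id+(g\circ\Psi^{-1})e_d\big)\circ\Psi
\]
is a diffeomorphism, because $\|\nabla(g\circ\Psi^{-1})\|_\infty\le1/2$. \qed

\section{Analysis of convex costs}\label{S_convex}

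In this section $\cc$ is convex and $\mu\in\Pc$.

\subsection{Faces of intermediate dimension}

\begin{proposition}\label{P_obstruction}
Let $e$ be a unit vector, and let $O$ be a face of positive dimension on which $z\mapsto z\cdot e$ is constant. If $x\mapsto x\cdot e$ is injective on a compact set $K$ with $\mu(K)>0$, then $\mu$ is not a Monge source.
\end{proposition}

\begin{proof}
Let $\sigma$ be the uniform probability on a non degenerate compact segment of $O$, and let $\nu:=\mu*\sigma$. The image of $\mu\otimes\sigma$ under $(x,z)\mapsto(x,x+z)$ is a plan concentrated on $\{y-x\in O\}$. Suppose that $\mathtt T$ induces an optimal plan. By Lemma \ref{L_face} and Lusin's theorem, there is a compact set $K'\subset K$ of positive measure on which $\mathtt T$ is continuous and $\mathtt T(x)-x\in O$.

On $K'$ the difference $\mathtt T(x)\cdot e-x\cdot e$ is constant. Thus the compact set $L:=\mathtt T(K')$ meets every hyperplane orthogonal to $e$ at most once. It follows that
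\[
\nu(L)=\int\sigma(L-x)\,\mu(dx)=0,
\]
whereas $\nu(L)=\mu(\mathtt T^{-1}(L))\ge\mu(K')>0$.
\end{proof}

\subsection{Faces of dimension $0$ or $d$}

\begin{proposition}\label{P_suff}
If all faces of $\cc$ have dimension $0$ or $d$, and $\mu$ vanishes on all Lipschitz graphs of dimension $d-1$, then $\mu$ is a Monge source.
\end{proposition}

\begin{proof}
Let $\Gamma$ be given by Lemma \ref{L_second}. We show that the set of points $x$ such that $\Gamma(x)$ has at least two elements is covered by countably many Lipschitz graphs.

Consider a pair $(z_0,w_0)$ with $z_0\ne w_0$, and put $u_0:=(z_0-w_0)/2$. In the following $s\in(0,1]$, and $z,w,u$ are within distance $r$ of $z_0,w_0,u_0$. There are two cases.

\emph{Case 1: $\cc$ is not affine on $[z_0,w_0]$.} For small $r$ we have
\begin{equation}\label{E_case1}
\cc(z-su)+\cc(w+su)<\cc(z)+\cc(w).
\end{equation}
Indeed this holds for $s=1$ by continuity, and then for all $s$ by convexity.

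\emph{Case 2: $\cc$ is affine on $[z_0,w_0]$.} The smallest face $O$ containing the midpoint contains the segment. Hence it has dimension $d$, and the midpoint lies in its interior. For small $r$ the points $z-u$, $w+u$ belong to $O$. Therefore, if $z,w\in O$,
\begin{equation}\label{E_case2}
\cc(z-su)+\cc(w+su)=\cc(z)+\cc(w),\qquad u\cdot(z-w-su)>0,
\end{equation}
the second relation being true for small $r$ because $u_0\cdot(2-s)u_0\ge|u_0|^2$.

Let $P$ be the set of pairs $(z,w)$ within distance $r$ of $(z_0,w_0)$, intersected with $O\times O$ in the second case. Faces of dimension $d$ have disjoint interiors, so they are countably many. By the Lindel\"of property, countably many sets $P$ cover $\{z\ne w\}$. For one of them put
\[
S:=\big\{x:\ x+z,\,x+w\in\Gamma(x)\ \text{for some }(z,w)\in P\big\}.
\]
Suppose that $x$ and $x+su$ both belong to $S$. Then $\Gamma$ contains $(x,x+z)$ and $(x+su,x+su+w)$, where $z$ comes from the pair of $x$ and $w$ from the pair of $x+su$. In the first case \eqref{E_case1} contradicts \eqref{E_mon1}. In the second case \eqref{E_case2} contradicts \eqref{E_mon2}. Thus no short difference of points of $S$ lies in a fixed open cone around $u_0$, and $S$ is locally contained in a Lipschitz graph.
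\end{proof}

\begin{proposition}\label{P_nec}
Assume that $\cc$ is not affine and that all its faces have dimension $0$ or $d$. There is a hyperplane $H$ such that no $\mu\in\Pc$ with $\mu(H)>0$ is a Monge source.
\end{proposition}

\begin{proof}
If $d=1$, then $\mu$ has an atom, and it suffices to take $\nu$ without atoms. Let $d\ge2$. The lineality space of $\epi\cc$ has dimension less than $d$, since $\cc$ is not affine. This dimension is also that of the minimal faces, so it is $0$. Moreover $\epi\cc$ has no extreme ray. By \cite[Theorems 18.5 and 18.6]{Roc}, it is the convex hull of its extreme points, and exposed points are dense among these. Hence there are $z_1\ne z_2$ and slopes $p_1,p_2$, necessarily distinct, with
\[
\cc(z)>\cc(z_i)+p_i\cdot(z-z_i)\qquad\text{for }z\ne z_i.
\]
Set $\phi(x):=\min\{-p_1\cdot x,-p_2\cdot x\}$ and $H:=\{(p_1-p_2)\cdot x=0\}$. If $\phi(x)=-p_i\cdot x$ and $y=x+z_i$, then for $x'\ne x$
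\[
\cc(y-x')-\phi(x')>\cc(z_i)+p_i\cdot(x-x')+p_i\cdot x'=\cc(y-x)-\phi(x).
\]
Let $\pi$ send $x\notin H$ to $x+z_i$, where $i$ realizes the minimum, and divide $x\in H$ equally between $x+z_1$ and $x+z_2$. By Lemma \ref{L_unique} this is the only optimal plan between its marginals. If $\mu(H)>0$, it is not induced by a map.
\end{proof}

\section{Analysis of non convex costs}\label{S_nonconvex}

Here $\cc$ is locally semiconvex, superlinear and not convex. Put $\cc_p(z):=\cc(z)-p\cdot z$, and let $\partial\cc$ be the Fr\'echet subdifferential. If $\cc+\lambda|\cdot|^2$ is convex on an open ball containing $z,z'$, then
\begin{equation}\label{E_semi}
p\in\partial\cc(z)\quad\Longrightarrow\quad\cc(z')\ge\cc(z)+p\cdot(z'-z)-\lambda|z'-z|^2.
\end{equation}
In particular the graph of $\partial\cc$ is closed.

\begin{lemma}\label{L_two}
There are a closed ball $P\subset\R^d$ of positive radius and a bounded Borel map $z_2:P\to\R^d$ such that $p\in\partial\cc(z_2(p))$, while $z_2(p)$ is not a minimizer of $\cc_p$.
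\end{lemma}

\begin{proof}
Let $\cc^{**}$ be the convex envelope of $\cc$. By superlinearity $\epi\cc^{**}=\conv(\epi\cc)$, and the faces of $\cc^{**}$ are compact. Among the faces of $\cc^{**}$ containing a point $z_0$ with $\cc(z_0)>\cc^{**}(z_0)$, choose one of minimal dimension and call it $O$. The extreme points of $\conv(\epi\cc)$ belong to $\epi\cc$, so $\dim O\ge1$. By minimality $\cc=\cc^{**}$ on the relative boundary $\partial_{\mathrm{rel}}O$, and $z_0$ is in the relative interior of $O$.

Let $L:=z_0+(O-z_0)^\perp$ and $C:=\conv\big(\epi(\cc\llcorner_L)\big)$, which is closed by superlinearity. The set $C$ does not meet the face $\hat O$ of $\epi\cc^{**}$. Otherwise, by extremality, $\hat O$ would contain a point of $\epi(\cc\llcorner_L)$, which is impossible because $O\cap L=\{z_0\}$. Separate $\hat O$ strictly from $C$ by a hyperplane. It is not vertical, as both sets have points above $z_0$. If $p$ is its slope, we obtain
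\begin{equation}\label{E_link}
\max_{\partial_{\mathrm{rel}}O}\cc_p<\inf_L\cc_p.
\end{equation}
Both sides are continuous in $p$, so \eqref{E_link} holds on a closed ball $P$.

Fix $p\in P$. The mollifications of $\cc_p$ are uniformly coercive, locally uniformly semiconvex, and eventually satisfy \eqref{E_link}. Apply Theorem \ref{T_saddle} to them and pass to the limit in \eqref{E_semi}. We find $z$ with
\[
p\in\partial\cc(z),\qquad \inf_L\cc_p\le\cc_p(z)\le\max_O\cc_p.
\]
By \eqref{E_link}, $z$ is not a minimizer of $\cc_p$. The pairs $(p,z)$, $p\in P$, with these properties form a compact set, which admits a Borel selection.
\end{proof}

\begin{proposition}\label{P_nonconv}
No $\mu\in\Pc$ is a Monge source for $\cc$.
\end{proposition}

\begin{proof}
Let $X:=\supp\mu$ and $x_0\in X$, and let $p_0$ be the center of $P$. Let $z_1(p)$, $p\in\R^d$, be a Borel selection of the minimizers of $\cc_p$; it is locally bounded. Take $\lambda\ge0$ such that \eqref{E_semi} holds on a ball containing $z_2(P)+X-X$. For $\Lambda>\lambda$ define
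\[
\phi(x):=-p_0\cdot x-\Lambda|x-x_0|^2,\qquad p(x):=-\nabla\phi(x).
\]
Let $x,x'\in X$ and $y=x+z$, where either $z=z_1(p(x))$, or $p(x)\in P$ and $z=z_2(p(x))$. In both cases
\[
\cc(y-x')\ge\cc(z)-p(x)\cdot(x'-x)-\lambda|x'-x|^2,
\]
and therefore
\[
\cc(y-x')-\phi(x')\ge\cc(y-x)-\phi(x)+(\Lambda-\lambda)|x'-x|^2.
\]
Let $\pi$ divide $x$ equally between the two points $x+z_i(p(x))$ if $p(x)\in P$, and send it to $x+z_1(p(x))$ otherwise. By Lemma \ref{L_unique} it is the only optimal plan between its marginals. The set $\{p(x)\in P\}$ is a neighborhood of $x_0$, so it has positive measure and $\pi$ is not induced by a map.
\end{proof}

\section{Proof of Theorem \ref{T_main}}\label{S_proof}

Point \eqref{P_nonconvex} is Proposition \ref{P_nonconv}.

Consider Point \eqref{P_inter}. If $\mu\ll\Ld$, then $\Phi_\sharp\mu\ll\Ld$ for all maps $\Phi$ under consideration. Adding to $\cc$ an affine function and $\dist(\cdot,B(0,R))^2$, with $R$ large, makes it non negative and superlinear without changing the minimizers of \eqref{E_transp}. Thus Theorem \ref{T_BB} gives (b) and (c).

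Suppose now that $\mu$ is not absolutely continuous. Let $O$ be a face of dimension $h\in\{1,\dots,d-1\}$, and choose a unit vector $n$ orthogonal to $O-O$. Take $e$, $g$ as in Point \eqref{P_fub2} of Theorem \ref{T_fubini}, with $\eps<1$, and an orthogonal map $R$ with $Re=n$. Then
\[
\Phi(x):=R\big(x+g(x)e\big)
\]
is a bi-Lipschitz $C^1$ diffeomorphism, and $\Phi(x)\cdot n=x\cdot e+g(x)$. By Proposition \ref{P_obstruction}, $\Phi_\sharp\mu$ is not a Monge source. Hence both (b) and (c) fail.

In Point \eqref{P_nointer}, the condition on $\mu$ is invariant under bi-Lipschitz homeomorphisms, and Lipschitz graphs are Lipschitz hypersurfaces. Sufficiency is then Proposition \ref{P_suff}. If $\mu$ charges a Lipschitz hypersurface, some bi-Lipschitz homeomorphism takes it to the hyperplane $H$ of Proposition \ref{P_nec}, and the image of $\mu$ is not a Monge source. \qed

\subsection{The case of distance costs}

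We prove Corollary \ref{C_dist}. For a strictly convex norm every ray from the origin is a face. In the argument above we can therefore choose $O$ orthogonal to $e$ and $R=\Id$, which gives the first statement.

On a manifold, absolutely continuous measures are Monge sources by \cite[Theorem 1]{BeBu}. Suppose that $\mu$ has a non zero singular part, and let $x_0$ be in the support of this part. Choose a nearby point $o\ne x_0$ with $\mu(\{o\})=0$. On a small neighborhood $\Omega$ of $x_0$, within the injectivity radius of $o$ and not containing $o$, use polar coordinates centered at $o$, the last coordinate being an angular one. Point \eqref{P_fub1} of Theorem \ref{T_fubini}, applied to the singular part of $\mu\llcorner_\Omega$, gives a diffeomorphism $\Phi$ of the manifold such that $\mu':=\Phi_\sharp\mu$ charges a compact set $K\subset\Omega$ whose points have distinct directions from $o$.

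Spread each $x$ uniformly on a minimizing geodesic from $x$ to $o$, selected in a Borel way, and call $\nu$ the resulting image of $\mu'$. Since $\dist(\cdot,o)$ is $1$-Lipschitz, this plan is optimal, and an optimal map $\mathtt T$ must send $\mu'$-a.e.\ $x$ to a point of a minimizing geodesic from $x$ to $o$. Choose a compact set $K'\subset K$ of positive measure on which this holds and $\mathtt T$ is continuous. Then $\mathtt T(K')\setminus\{o\}$ meets each minimizing geodesic issuing from $o$ at most once. Hence $\nu(\mathtt T(K'))=0$, a contradiction. \qed

\section{Singular Monge sources}\label{S_singular}

In this section $\cc=|\cdot|$. We first give a sufficient condition for being a Monge source, and then construct a singular measure which satisfies it. That the relevant property is the absence of atoms on transport rays is the point of view of \cite{BC}. Singular measures with uniformly controlled integrals on families of curves are constructed, by random methods, in \cite{SS}.

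\subsection{A condition on line integrals}

\begin{proposition}\label{P_lines}
Let $\mu\in\Pc$ be the weak limit of measures $\rho_n\Ld$, where $\rho_n\ge0$ are continuous and supported in a fixed ball. Assume that for some modulus of continuity $\varpi$
\begin{equation}\label{E_lines}
\int_I\rho_n\,d\mathcal H^1\le\varpi\big(\mathcal H^1(I)\big)\qquad\text{for all $n$ and all segments $I$.}
\end{equation}
Then $\mu$ is a Monge source.
\end{proposition}

\begin{proof}
\emph{Step 1.} Let $Z,K$ be disjoint nonempty compact sets such that $[x,z]\cap K=\{x\}$ whenever $x\in K$ and $z$ is a point of $Z$ nearest to $x$. We claim that $\mu(K)=0$.

Put $\delta:=\dist(K,Z)/2$ and $D:=\mathrm{diam}(K\cup Z)+\delta$, and let $K_r$ be the open $r$-neighborhood of $K$. Given $\eps>0$, there is $r\in(0,\delta)$ with the following property: if $Z'\subset Z$ is a finite $r$-net, $x\in K_r$, $z$ is a point of $Z'$ nearest to $x$ and $x'\in[x,z]\cap K_r$, then $|x-x'|<\eps$. Indeed, otherwise a limit as $r\to0$ would violate the assumption on $K$.

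Fix such a net, and write the Voronoi cell of $z\in Z'$ as $\{z+s\theta:\ |\theta|=1,\ 0\le s\le R_z(\theta)\}$. Each of these radii meets $K_r$ in a set of diameter at most $\eps$, on which $\delta\le s\le D$. In polar coordinates, by \eqref{E_lines},
\[
\int_{K_r}\rho_n\,d\Ld\le D^{d-1}\varpi(\eps)\sum_{z\in Z'}\mathcal H^{d-1}\big(\{R_z\ge\delta\}\big)\le D^{d-1}\varpi(\eps)\,\frac d{\delta^d}\,\Ld\big(Z+B(0,\delta)\big).
\]
As $K_r$ is open, the same bound holds for $\mu(K)$. Letting $\eps\to0$ proves the claim.

\emph{Step 2.} Given $\nu$, let $X$ be a closed ball containing both supports, and take $\Gamma\subset X\times X$ as in Lemma \ref{L_second}. By duality we may assume that $u(x)-u(y)=|x-y|$ on $\Gamma$, for a $1$-Lipschitz function $u$. For $q\in\mathbb Q$ such that $Z_q:=X\cap\{u\le q\}$ is nonempty, define the Borel sets
\begin{align*}
B_q&:=\{x:\ x\text{ has at least two nearest points in }Z_q\},\\
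S_q&:=\{x:\ u(y_2)<q<u(y_1)\text{ for some }y_1,y_2\in\Gamma(x)\}.
\end{align*}
If $(x,y)\in\Gamma$ and $u(y)<q<u(x)$, the point of $[x,y]$ where $u=q$ is a point of $Z_q$ nearest to $x$. It follows that every $x$ with two distinct images $y_1,y_2\in\Gamma(x)$ belongs to some $S_q$ if $u(y_1)\ne u(y_2)$, and to some $B_q$ if $u(y_1)=u(y_2)$.

If $z\in Z_q$ is nearest to $x$, the points of $[x,z]$ different from $x$ have $z$ as their only nearest point. Step 1 thus applies to the compact subsets of $B_q$, and $\mu(B_q)=0$.

It also applies to the compact subsets of $S_q\setminus B_q$. Indeed, suppose that $x\ne x'$ belong to this set and that $x'$ lies between $x$ and its nearest point. Choose $y_2\in\Gamma(x)$ and $y_1'\in\Gamma(x')$ with $u(y_2)<q<u(y_1')$. Then $x'\in[x,y_2]$, and
\[
|x-x'|+|x'-y_1'|=u(x)-u(y_1')\le|x-y_1'|.
\]
Hence $x,x',y_1',y_2$ lie in this order on a segment, and $y_1'\ne y_2$. The pairs $(x,y_2)$ and $(x',y_1')$ give equality in \eqref{E_mon1} and violate \eqref{E_mon2}.

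We conclude that $\Gamma(x)$ is a singleton for $\mu$-a.e.\ $x$.
\end{proof}

\subsection{Proof of Theorem \ref{T_sharp}}

\begin{lemma}\label{L_pattern}
For every $\eta>0$ there is a smooth $2\pi\mathbb Z^d$-periodic function $W$, with $|W|\le1$ and zero mean, such that the mean of $\sqrt{1+W}$ is less than $k:=0.95$ and
\[
\bigg|\int_0^1W(x+se)\,ds\bigg|\le\eta\qquad\text{for all }x\in\R^d,\ |e|=1.
\]
\end{lemma}

\begin{proof}
Let $f(x):=\sum_{j=1}^d3^j\sin x_j$. On every line $f$ is a non constant analytic function: the terms of frequency $\max_j|e_j|$ cannot cancel, because $3^j>\sum_{i<j}3^i$. We deduce that
\[
\sup_{x,e}\bigg|\int_0^1\exp\big(\mathrm i\lambda f(x+se)\big)\,ds\bigg|\longrightarrow0\qquad\text{as }\lambda\to\infty.
\]
Indeed, for given $(x,e)$ one removes small intervals around the finitely many critical points of the phase and integrates by parts on the rest. The resulting bound is valid in a neighborhood of $(x,e)$, and one concludes by compactness.

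Averaging in $x$, Weyl's criterion shows that $\lambda f$ equidistributes modulo $2\pi$. So the mean of $\sqrt{1+\sin(\lambda f)}$ tends to $2\sqrt2/\pi<k$. Take $W:=\sin(\lambda f)$ with $\lambda$ large; it has zero mean because it is odd.
\end{proof}

Let $\mathcal K_n$ be the family of $C^1$ curves $\gamma$ of length at most $n$, parametrized by arc length, with $|\dot\gamma(s)-\dot\gamma(t)|\le n\omega(|s-t|)$. Fix a smooth probability density $\rho_0$ with compact support, and a continuous function $\zeta:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[4,\infty)$. We define recursively
\[
\rho_n(x):=\rho_{n-1}(x)\big(1+W_n(x/r_n)\big),
\]
where $W_n$ is given by Lemma \ref{L_pattern} with $n\|\rho_{n-1}\|_\infty\eta<2^{-n}$. If $r_n$ is small enough, then
\begin{gather}
\bigg|\int_\gamma(\rho_n-\rho_{n-1})\,ds\bigg|\le2^{-n}\qquad\text{for all }\gamma\in\mathcal K_n,\label{E_curve}\\
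\int\sqrt{\rho_n}\,d\Ld\le k\int\sqrt{\rho_{n-1}}\,d\Ld,\label{E_sqrt}\\
\bigg|\int\psi\,(\rho_n-\rho_{n-1})\,d\Ld\bigg|\le2^{-n-1}\qquad\text{for }\psi=1,\zeta(\rho_0),\dots,\zeta(\rho_{n-1}).\label{E_weak}
\end{gather}
The last two conditions follow from the weak convergence of periodic functions to their means. For \eqref{E_curve}, cut $\gamma$ into arcs of length $r_n$ and a shorter remainder. Each arc is within $nr_n\omega(r_n)$ of a segment of the same length. Hence the integral is at most $n\|\rho_{n-1}\|_\infty\eta+o(1)$ as $r_n\to0$, uniformly on $\mathcal K_n$.

By \eqref{E_weak} the masses of $\rho_n\Ld$ lie in $[1/2,3/2]$. Let $\tilde\mu$ be the weak limit of a subsequence, and $\mu$ its normalization. Since $t\zeta(t)\le2\sqrt t$, \eqref{E_sqrt} and \eqref{E_weak} give
\[
\Ld(\{\rho_n>1\})\le Ck^n,\qquad \tilde\mu(\{\rho_n\le1\})\le\int\zeta(\rho_n)\,d\tilde\mu\le2Ck^n+2^{-n}.
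\]
Thus $\mu$ is singular.

Let $\Phi$ be as in the statement. The measures $\Phi_\sharp(\rho_n\Ld)$ are supported in a fixed ball $B$, and have continuous densities bounded by $C\rho_n\circ\Phi^{-1}$. If $I\subset B$ is a segment with direction $e$, the curve $\gamma=\Phi^{-1}(I)$ has length at most $C\mathcal H^1(I)$, and its unit tangent is the normalization of $D\Phi(\gamma)^{-1}e$. Hence $\gamma\in\mathcal K_M$ for some $M$ independent of $I$. By \eqref{E_curve}, for all $n$ and all $m\ge M$,
\[
\int_\gamma\rho_n\,ds\le C\mathcal H^1(I)\max_{j\le m}\|\rho_j\|_\infty+2^{-m}.
\]
Taking the infimum in $m$, we obtain \eqref{E_lines} for the densities of $\Phi_\sharp(\rho_n\Ld)$. By Proposition \ref{P_lines}, $\Phi_\sharp\mu$ is a Monge source. \qed

\appendix

\section{Optimal plans, normal currents and saddle points}\label{A_results}

\begin{theorem}[{\cite[Corollary 1.2]{BB}}]\label{T_BB}
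Let $\cc:\R^d\to[0,\infty)$ be convex with superlinear growth, and let $\mu,\nu\in\Pc$ with $\mu\ll\Ld$. Then some minimizer of \eqref{E_transp} is induced by a map.
\end{theorem}

\begin{theorem}[{\cite[Theorem 3.2]{AP}}]\label{T_cmon}
For a l.s.c.\ cost $\R^d\times\R^d\to[0,\infty]$, every optimal plan of finite cost is concentrated on a Borel set which is cyclically monotone for that cost.
\end{theorem}

\begin{theorem}[{\cite[Corollary 1.12]{DPR}}]\label{T_DPR}
Let $T_1,\dots,T_d$ be finite $\R^d$-valued measures on $\R^d$ whose divergences are finite measures. Let $\sigma$ be a positive Radon measure such that $\sigma\ll|T_i|$ for all $i$, and such that the vectors $dT_i/d|T_i|$ span $\R^d$ at $\sigma$-a.e.\ point. Then $\sigma\ll\Ld$.
\end{theorem}

The last result is the finite dimensional case of the saddle point theorem.

\begin{theorem}[{\cite[Theorem 4.6]{Rab}}]\label{T_saddle}
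Let $f\in C^1(\R^d)$ be coercive. Let $O$ be a compact convex set of positive dimension, $z_0$ a point of its relative interior and $L:=z_0+(O-z_0)^\perp$. If $\max_{\partial_{\mathrm{rel}}O}f<\inf_Lf$, then $f$ has a critical point $z$ with $\inf_Lf\le f(z)\le\max_Of$.
\end{theorem}

\end{document}
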